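# An Asymptotic Approximation Scheme for Spanning Trees with Laminar Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a spanning tree that crosses every cut $S$ of a given laminar family at most $b_S$ times. Known algorithms for general laminar families lose either a large constant factor or an additive term growing with the size of the graph. A violation factor of $1+\varepsilon$ was known, in quasi-polynomial time, only for families of small width. We give a randomized quasi-polynomial time algorithm that, for every laminar family, returns a tree with at most $(1+\varepsilon)b_S+O(\varepsilon^{-10})$ edges in each cut. Under standard complexity assumptions, neither error term can be removed. The natural linear relaxation cannot give such a result, because its gap approaches $2$ even for large bounds.

Our main tool is a way to pass gradually from a mixture of local solutions to a single one, with different choices in different parts of the laminar family. A quadratic potential bounds both the resulting violation and the number of rounding errors that can reach any one cut.

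## 1 Introduction

Many network design problems ask for a spanning tree with few edges in each of a given family of cuts. The best understood case is that of degree bounds. Satisfying them exactly is NP-hard, but a violation of one unit suffices [FR94], even in the presence of edge costs [SL15]. These results rely on each edge lying in only two of the cuts.

Laminar families are the natural next case. They contain both degree bounds and chains of cuts, they arise from uncrossing arguments for the Traveling Salesman Problem, and an edge can lie in arbitrarily many of their cuts. For a graph with $n$ vertices, Bansal, Khandekar, Könemann, Nagarajan, and Peis [BKKNP13] obtained an additive violation of $O(\log n)$. Olver and Zenklusen [OZ18] showed that an additive violation of $c\log n/\log\log n$ is NP-hard to achieve for some $c>0$, already for chains.

Attention therefore turned to multiplicative guarantees. For chains, a factor of $9$ was obtained in [OZ18], and a version with costs in [LS18]. Klein and Olver [KO23] reached a factor below $22$ for all laminar families. Blauth and Zenklusen [BZ26] recently obtained a factor of $26$ with no loss in cost. The recently announced proof of the strong thin tree conjecture [Ope26] gives a constant factor for all cuts at once.

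All of these algorithms compare the tree with a point of the spanning tree polytope, and this comparison has a limit. For every $k$, Nägele and Zenklusen [NZ23, Appendix A] give a chain on which a fractional tree has load $1+k/2$ in every cut, while every spanning tree has at least $k$ edges in some cut. Thus the natural relaxation cannot give a factor below $2$, even if an additive constant is allowed.

The same authors passed this barrier with a dynamic program. For chains, they obtain a factor of $1+\varepsilon$ in quasi-polynomial time, at optimal cost and with lower bounds as well. For a laminar family of *width* $k$, that is, with at most $k$ pairwise disjoint sets, their running time is $n^{O(k\log n/\varepsilon^2)}$. This is exponential already for degree bounds. They regard the dependence on the width as apparently intrinsic to their method, and the difficulty of extending it beyond near-chain structures is noted again in [BZ26].

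It thus remained open whether general laminar families admit a violation factor close to $1$ for large bounds, or whether some larger constant is unavoidable. We show that a factor close to $1$ is possible.

### 1.1 Our results

> **Laminarly Constrained Spanning Tree Problem (LCST).** Given a graph $G=(V,E)$ with $n=|V|$, a laminar family $\mathcal L\subseteq 2^V\setminus\{\emptyset,V\}$, and integers $b_S$ for $S\in\mathcal L$, find a spanning tree $T$ with $|T\cap\delta(S)|\le b_S$ for all $S\in\mathcal L$.

Our main result makes no assumption on the width or depth of $\mathcal L$, or on the bounds.

**Theorem 1.** *For every $\varepsilon\in(0,1]$, there is a randomized algorithm with running time $n^{(\log n/\varepsilon)^{O(1)}}$ that, given a feasible LCST instance, returns with probability at least $1-1/n$ a spanning tree $T$ with*
$$|T\cap\delta(S)|\le(1+\varepsilon)\,b_S+O(\varepsilon^{-10})\qquad\text{for all }S\in\mathcal L .$$

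Both error terms are needed unless NP has randomized quasi-polynomial time algorithms. A purely multiplicative guarantee below $3/2$ would solve the Hamiltonian path problem, and a purely additive constant is excluded by [OZ18]. We have not optimized the exponent $10$.

For the min-max version, we obtain a guarantee whose ratio tends to $1$.

**Corollary 2.** *Let $\mathrm{OPT}$ be the minimum of $\max_{S\in\mathcal L}|T\cap\delta(S)|$ over all spanning trees $T$. A tree of value $\mathrm{OPT}+O(\mathrm{OPT}^{10/11})$ can be found in randomized time $n^{(\log n)^{O(1)}}$.*

*Proof.* For each $B\le\log^2n$, apply Theorem 1 with all bounds equal to $B$ and $\varepsilon=B^{-1/11}$. Also compute a tree of value $\mathrm{OPT}+O(\log n)$ by [BKKNP13], which suffices if $\mathrm{OPT}>\log^2n$. Return the best tree found. ∎

Theorem 1 concerns constraint violation only. Unlike [NZ23], it handles neither edge costs nor lower bounds. These extensions, and a polynomial running time, are left open.

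**Organization of the paper.** Section 2 reduces Theorem 1 to finding a fractional tree that is easy to round. Section 3 introduces our relaxation, and Section 4 uses it to construct the fractional tree. Section 5 contains the potential argument. Section 6 shows that the fractional tree can be rounded.

## 2 Overview of our approach

We may assume that $1\le b_S<n$ and $\varepsilon\ge1/n$. We work with multigraphs $H$ on $V$ whose edges are *copies* of edges of $G$. Let $P^\uparrow(H)$ be the dominant of the spanning tree polytope of $H$, that is, the set of vectors that are coordinatewise at least some point of that polytope.

Since small fractional loads alone do not allow good rounding, we ask for more structure.

**Definition 3.** Let $y\in[0,1]^H$ and $b'\in\mathbb R^{\mathcal L}$. A *$b'$-certificate* for $y$ is a family $\mathcal F$ of sets of copies, with tolerances $t_F>0$ for $F\in\mathcal F$, such that

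1. $\sum_{F\ni e}1/t_F\le1/2$ for every copy $e$, and
2. for every $S\in\mathcal L$, some subfamily $\mathcal F_S\subseteq\mathcal F$ satisfies
$$\Big|\delta_H(S)\setminus\bigcup\mathcal F_S\Big|+\sum_{F\in\mathcal F_S}\big(y(F)+t_F\big)\le b'_S .$$

The next lemma is the usual iterative relaxation argument of [BF81, KLS12], with weights.

**Lemma 4.** *Given $y\in P^\uparrow(H)$ and a $b'$-certificate for $y$, one can efficiently find a spanning tree $T$ with $|T\cap\delta(S)|\le b'_S$ for all $S\in\mathcal L$.*

*Proof.* Intersect the spanning tree polytope of $H$ with the side constraints $x(F)\le y(F)$ for $F\in\mathcal F$. The result is nonempty. Repeatedly take a vertex, delete copies of value $0$, and contract copies of value $1$, adjusting the right-hand sides.

Suppose that $N>0$ copies remain and all are fractional. The tight matroid constraints are spanned by those of a chain of sets. Each difference of consecutive sets has positive integral value, so it contains at least two copies. Hence the chain has at most $N/2$ members, and at least $N/2$ side constraints remain.

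If each remaining $F$ contained more than $t_F$ remaining copies, Definition 3(1) would imply that fewer than $N/2$ side constraints remain. So some $F$ contains at most $t_F$ remaining copies, and we discard its constraint. The final tree satisfies $|T\cap F|\le y(F)+t_F$ for all $F\in\mathcal F$, and Definition 3(2) gives the claim. ∎

Our main technical result supplies the input for this lemma.

**Theorem 5.** *Given a feasible LCST instance, one can compute in time $n^{(\log n/\varepsilon)^{O(1)}}$, with probability at least $1-1/n$, a multigraph $H$, a point $y\in P^\uparrow(H)$, and a $b'$-certificate for $y$ with $b'_S=(1+\varepsilon)b_S+O(\varepsilon^{-10})$.*

*Proof of Theorem 1.* Apply Lemma 4 to the output of Theorem 5. ∎

To see the difficulty behind Theorem 5, consider a set of $\mathcal L$ with many children, each containing a long chain. There are too many edges between the children to guess, so these edges must be left to a rounding procedure. A child then receives edges whose load resembles the *average* of many local solutions. Committing to one of these solutions is unsafe, because it may reserve too little room for the entering edges.

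On a stretch of the chain where the load of the entering edges is constant, some local solution does reserve enough room. But different stretches need different solutions, and the edges between stretches raise the same problem again.

We therefore split the instance recursively and, at each level, shift only a small weight $\eta$ toward a suitable local solution. Solutions that already have large weight are preferred. We show that these shifts cost only an $O(\eta)$ fraction of each bound. We also show that a cut $S$ receives fractional edges from only $O(\eta^{-9}\log 2b_S)$ levels, regardless of the depth of the recursion. Each such level causes a rounding error polylogarithmic in $b_S/\eta$.

Several ingredients come from earlier work. From [NZ23] we take the distinction between small and large cuts and the guessing of crossing edges together with connectivity information. Our relaxation is in the style of Sherali and Adams [SA90], and recursive conditioning of such relaxations is used, for example, in [LR16, GLL19]. The weight shift has the form of a Frank–Wolfe step [FW56].

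We also use swap rounding [CVZ09, Theorem 1.1]. It efficiently rounds a point $x$ of a spanning tree polytope to a random tree $B$ with $\Pr[U\subseteq B]\le\prod_{e\in U}x_e$ for every edge set $U$. Consequently,
$$\mathbb E\big[e^{\lambda|B\cap X|}\big]\le\exp\big((e^\lambda-1)x(X)\big)\qquad\text{for all edge sets }X\text{ and all }\lambda\ge0. \tag{1}$$

Throughout, $\eta=\varepsilon/c_0\le1/20$ for a large absolute constant $c_0$, and
$$\zeta=\eta^3,\qquad\kappa=\eta^{-2},\qquad\tau=\lceil\eta^{-1}\log^3n\rceil .$$
Two more parameters, $R\ge\kappa$ and $d$, are polynomials in $\log n/\eta$. They are fixed in Lemmas 9 and 10.

## 3 A relaxation that answers queries

### 3.1 Regions and windows

Represent $\mathcal L\cup\{V\}$ by its inclusion tree, and place each vertex of $G$ at the smallest set containing it. We call the edges of this tree *links*. A link $p$ corresponds to a cut, with edge set $\delta(p)$ and bound $b_p$. Each edge of $G$ defines a path in the tree and *crosses* the links on that path.

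A link is *small* if $b_p\le\tau$, and *large* otherwise. Deleting the small links splits the tree into *blocks*. A *region* $A$ is a subtree that is a union of blocks. Its *inner links* have both ends in $A$, and its *boundary* $\partial A$ consists of the links with exactly one end in $A$. We write $V(A)$ for the vertices placed in $A$, and $E[A]$ for the edges with both endpoints in $V(A)$.

A *window* is a region with at most two boundary links. If there are two, the path of links from one to the other, including both, is the *spine* of the window. Otherwise the spine is empty. We often use the following fact:

> If an edge crosses an inner link $p$ of a window $W$ and has no endpoint in $V(W)$, then $p$ lies on the spine and the edge crosses the whole spine.

We also need a standard *threshold rule* for a tree with nonnegative node weights. Root the tree and scan it from the leaves. Select a node if it has weight at least $1$ together with the descendants joined to it through unselected nodes. Afterwards, every component of unselected nodes has weight below $1$. The selected nodes own disjoint connected sets of weight at least $1$. Hence a subtree of weight $w$ with $j$ links leaving it contains at most $w+j$ selected nodes.

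### 3.2 Transcripts and the linear program

Fix a vertex $s$. Every spanning tree has a *tour* $s=v_0,v_1,\dots,v_{2n-2}$ that uses each of its edges twice. *Step* $t$ is the pair $(v_{t-1},v_t)$. We allow three kinds of queries about a tour.

- For a position $t$, the answer is $v_t$.
- For a vertex $u$, the answer is a position $t$ with $v_t=u$.
- For a small link $p$, the answer lists all triples $(t,v_{t-1},v_t)$ whose step is an edge of $\delta(p)$. The list has at most $2b_p$ entries.

A *transcript* $\sigma$ is a set of queries with one answer of the stated form for each. It need not come from an actual tour. A position is *known* if it is $0$ or some answer specifies its vertex. A step is known if both of its positions are. We consider only transcripts with the following two properties.

- No position receives two different vertices, and every known step is an edge of $G$.
- If a link $p$ was asked, $t<t'$ are known, and none of the steps $t+1,\dots,t'$ is listed for $p$, then $v_t$ and $v_{t'}$ lie on the same side of $p$.

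In particular, a known step that crosses an asked link is listed for that link.

Suppose that all links of $\partial A$ were asked, for a region $A$. The listed steps cut the positions into intervals, each starting at a known position. In each interval, either all known positions have their vertex in $V(A)$ or none does. Intervals of the first kind are the *segments* of $\sigma$ in $A$. A vertex *lies on* a segment if it occupies a known position of that segment. Further queries do not change the segments, though they may place more vertices on them.

For every transcript $\sigma$ with at most $d$ queries, the linear program has variables $z_\sigma\ge0$ and $x_\sigma\in[0,z_\sigma]^E$. The constraints are as follows.

**(L0)** We have $z_\emptyset=1$. If $\sigma$ has fewer than $d$ queries, then for each further query, $(z_\sigma,x_\sigma)$ is the sum of $(z_{\sigma'},x_{\sigma'})$ over the extensions $\sigma'$ of $\sigma$ by an answer to that query.

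**(L1)** For every link $p$, we have $x_\sigma(\delta(p))\le b_pz_\sigma$.

**(L2)** If $e$ is a known step, then $x_\sigma(e)=z_\sigma$. If $e$ crosses an asked link but is not listed for it, then $x_\sigma(e)=0$.

**(L3)** Let $A$ be a region whose boundary was asked. Let $\rho$ be a partition of the vertices of $V(A)$ that occupy known positions, such that the parts of $\rho$ and the segments in $A$ together connect all these vertices. Then the restriction of $x_\sigma$ to $E[A]$ lies in $z_\sigma\cdot P^\uparrow(G[V(A)]/\rho)$, where each part of $\rho$ is contracted.

A feasible tree $T$ gives a solution. Fix a tour and true answers, and set $(z_\sigma,x_\sigma)=(1,\chi^T)$ for the transcripts with these answers and $(0,0)$ for all others. Constraint (L3) holds because the segments of an actual tour are walks in $E[A]$ that cover $V(A)$.

There are $n^{O(\tau d)}$ choices of $\sigma$, $A$, and $\rho$. With a compact formulation of the spanning tree polytope [Mar91], we can therefore find a solution in time $n^{O(\tau d)}$. Fix one.

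From now on, all transcripts satisfy $z_\sigma>0$, and we write $x^\sigma=x_\sigma/z_\sigma$. To *ask* a query means to pass to an extension with positive $z$-value, chosen arbitrarily unless stated otherwise. By (L0), $x^\sigma$ is a convex combination of the vectors of these extensions.

### 3.3 Bridging between local solutions

Replacing one local solution by another may destroy connectivity. The following lemma repairs this with a few edges of the old solution.

**Lemma 6.** *Let $W$ be a window, and let $f$ be a transcript in which $\partial W$ and a set $U\subseteq V(W)$ were asked. Let the* source *be either a forest in $E[W]$, or another transcript in which $\partial W$ and $U$ were asked. With $O(\tau\log n)$ further queries, we can find a* bridge *$Z\subseteq E[W]$, consisting of edges of the forest or known steps of the source, with these properties.*

1. *Any two vertices of $U$ that were in a common component, or on a common segment, of the source are connected by edges of $Z$ and by pairs of vertices of $U\cup V(Z)$ lying on a common segment of $f$.*
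2. *If $Y\subseteq W$ is a window whose boundary links have bounds at most $m$, then $|Z\cap E[Y]|\le4m$. In particular, $|Z|\le4\tau$.*

*Proof.* For a vertex $u\in V(W)$ asked in $f$, let its *label* be the segment of $f$ containing the answer. We grow a forest on the segments of $f$, initially without edges.

Suppose that two vertices as in (1) have labels in different trees of this forest. Perform a binary search along the part of the source between them. Each round determines the middle vertex, by a position query if the source is a transcript, and asks that vertex in $f$. After $O(\log n)$ rounds we have an edge of the source whose endpoints have labels in different trees. Add this edge to $Z$, and join the two labels in the forest. When no such pair remains, (1) holds.

For (2), it suffices to show that at most $4m+1$ segments of $f$ in $W$ have a vertex of $V(Y)$ on them. For the analysis only, extend $f$ by the queries $\partial Y$. They list at most $4m$ steps. Consider a segment with a vertex of $V(Y)$ on it that contains none of these steps. Its first vertex lies in $V(Y)$. Either it starts at position $0$, or the preceding step enters $V(Y)$ from outside $V(W)$ and is therefore listed for $\partial Y$. So every segment under consideration contains position $0$ or the second position of a listed step. ∎

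## 4 Constructing the fractional tree

We build $R$ connected spanning subgraphs, called *drafts*, and let $y$ be their average. Each draft starts empty and *commits* edges over time. The algorithm maintains a collection of disjoint *active* windows. It repeatedly takes one, reweights it, and splits it into smaller ones.

Some vertices are *marked*, including $s$ and all endpoints of committed edges. An active window $W$ carries a set of *classes* $k$, with weights $\theta_k\ge\zeta$ summing to $1$. There are two kinds of classes.

- A *probe* is a transcript in which $\partial W$ and all marked vertices of $V(W)$ were asked. The first vertex of each of its segments is marked. We write $x^k$ for its vector.
- The *background*, if present, has index $0$. It is a probability distribution $\mu$ over transcripts, with vector $x^0=\mathbb E_{\sigma\sim\mu}[x^\sigma]$.

Each draft *follows* one class in $W$. A draft $r$ following the background also has a forest $B_r\subseteq E[W]$. Unless stated otherwise, marking a vertex of $V(W)$ includes asking it in all probes of $W$.

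Initially the whole tree is active. Its only class is the background, concentrated on the empty transcript. Each $B_r$ is obtained by swap rounding from a point of the spanning tree polytope below $x^\emptyset$.

### 4.1 Reweighting

Let $W^-$ be the window whose split created $W$. For a class $k$, the number $a_k$ below measures the room it reserves for edges that run through all of $W$ and are not contained in $W^-$.

> **Algorithm 1: Reweighting a window $W$**
>
> 1. If $\partial W=\{q,q'\}$, let $\beta$ be the smallest bound on the spine, and put $a_k=x^k\big((\delta(q)\cap\delta(q'))\setminus E[W^-]\big)$. Otherwise put $\beta=1$ and $a_k=0$.
> 2. If the background is present, extend a transcript in the support of $\mu$ by the queries $\partial W$ so that its $a$-value is at least $a_0$. This is a candidate probe of weight $0$.
> 3. Among the probes and the candidate, choose $f$ maximizing $a_f+\eta\beta\theta_f$. If $f$ is the candidate, make it a probe: ask the marked vertices of $V(W)$, and mark the endpoints in $V(W)$ of the edges it lists for $\partial W$.
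> 4. Multiply all weights by $1-\eta$ and add $\eta$ to $\theta_f$. Then *drop* every class of weight below $\zeta$, giving its weight to $f$.
> 5. All drafts of dropped classes move to $f$. Every other draft not following $f$ moves to $f$ independently with probability $\eta$. For each probe other than $f$, and for each forest of a moving draft, in turn, compute a bridge to $f$ by Lemma 6, with $U$ the marked vertices of $V(W)$. Mark its endpoints, and let the moving drafts with this source commit it.

The candidate in Step 2 exists by (L0). By (L2), the value $a_k$ of a probe is determined by its lists for $\partial W$, so later queries do not change it. By (L1), $0\le a_k\le\beta$.

### 4.2 Splitting

After reweighting, view $W$ as a tree whose nodes are its blocks. We choose the following blocks as *junctions*.

**(J1)** The blocks incident with $\partial W$, and one block whose removal leaves components with at most half of the blocks each.

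**(J2)** Every block containing an endpoint of an edge that a probe lists for $\partial W$, or of a bridge whose source is a probe. Probes that were just dropped are included.

**(J3)** The blocks selected by the threshold rule for the following weights. Each edge $e\notin E[W]$ puts weight $\theta_0x^0(e)$ on its endpoint in $V(W)$, if it has one and the background is still present. Each draft that just moved from the background puts weight $1/R$ on both endpoints of every edge of its bridge.

**(J4)** Every block of degree at least $3$ in the smallest subtree containing the blocks chosen so far.

By (J1) and (J4), the components obtained by deleting the junctions are windows. Such a component is *fresh* if it has exactly one boundary link and contains no marked vertex at this moment. Otherwise it is *inherited*.

The *star* of a junction is the region consisting of that junction and the fresh components adjacent to it. Let $Q$ be the set of inner links of $W$ that separate the stars and the inherited components from one another.

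> **Algorithm 2: Splitting a window $W$**
>
> 1. Ask $Q$ in every probe. Each draft commits the edges of $E[W]$ that cross $Q$ and are listed by its probe or belong to its forest. Mark the endpoints in $V(W)$ of all these listed or committed edges. No further queries are asked below.
> 2. For each star $A$ and each draft following a probe $k$, in turn, replace the probe inside $A$ by a forest in $E[A]$. The forest is obtained by swap rounding from a point below $x^k$, as specified in Lemma 8. Drafts following the background restrict their forests to the stars and inherited components.
> 3. Each draft commits the edges of its forests in the stars that do not lie inside a fresh component. Mark their endpoints.
> 4. Activate each inherited component with copies of the current classes, weights, and assignments of drafts. Activate each fresh component with a background only, namely the $\theta$-mixture of all current classes. In both cases, restrict the forests to the component.

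We regard the initial window as fresh. A *lineage* is a sequence of windows, each created by splitting the previous one, in which the first is fresh and all others are inherited.

**Observation 7.**

1. *The recursion has depth at most $D=O(\log n)$, and $O(n)$ windows are processed.*
2. *If a link on the spine of $W$ is an inner link of a component $C$, then it lies on the spine of $C$, and that spine is part of the spine of $W$.*
3. *Along a lineage, the background is present in at most $\kappa$ windows, and at most $\kappa$ classes ever occur.*

*Proof.* Parts (1) and (2) follow from (J1) and the fact that components have at most two boundary links. For (3), the weight of the background is multiplied by $1-\eta$ in each window. So it is present in at most $1+3\ln(1/\eta)/\eta\le\kappa-1$ windows, and each of these creates at most one probe. ∎

### 4.3 Details of the construction

We first prove connectivity, which also specifies Step 2 of Algorithm 2.

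**Lemma 8.** *Step 2 of Algorithm 2 can be carried out so that, at termination, the committed edges of every draft connect $V$.*

*Proof.* The *skeleton* of a draft has as vertices all of $V$, except the unmarked vertices of those regions in which the draft follows a probe. Its edges are the committed edges, the edges of its forests, and *segment edges*. A segment edge joins two marked vertices that lie on a common segment of a probe followed by the draft. We show that the skeleton stays connected. This suffices, since only committed edges remain at the end.

Initially the skeleton is a spanning tree. A newly marked vertex is asked, so it lies on a segment and is joined to the marked first vertex of that segment.

When a draft moves to $f$, only marked vertices of $V(W)$ are incident with committed edges. Lemma 6(1) preserves all connections between marked vertices, so the skeleton stays connected.

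In Step 1 of Algorithm 2, each segment in $W$ is cut at the steps listed for $Q$. These steps lie in $E[W]$, are committed, and have marked endpoints. Each piece between them belongs to a segment in a star or an inherited component. So all connections are again preserved.

In Step 2, consider a star $A$ with $V(A)\ne\emptyset$ and a draft following a probe $k$. Remove the segment edges inside $A$ from its skeleton. The remaining components induce a partition $\rho$ of the marked vertices of $V(A)$. Add the other vertices of $V(A)$ that occupy known positions as singleton parts. Since the skeleton was connected, $\rho$ satisfies the condition in (L3). Hence some point of the spanning tree polytope of $G[V(A)]/\rho$ lies below $x^k$. We round this point and insert the resulting forest, which reconnects the skeleton.

Steps 3 and 4 do not change the skeleton. ∎

Next we show that the drafts represent the weights accurately. For a link $p$, let $\mathcal X_p$ consist of the sets
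$$\delta(p)\cap E[W']\qquad\text{and}\qquad(\delta(p)\cap E[W'])\setminus E[W'']$$
for windows $W'$ and $W''$. There are polynomially many such sets.

For a run of Algorithm 2, define an edge set $F_r$ for each draft $r$. If $r$ follows the background, let $F_r=B_r$. Otherwise, let $F_r$ consist of the edges committed in Step 1 and the forests sampled in Step 2. In either case, $F_r$ contains every edge that $r$ commits in this run. Put $\gamma=\eta/(\kappa D)$.

**Lemma 9.** *For a suitable $R=(\log n/\eta)^{O(1)}$, the following holds with probability at least $1-1/n$. Every sampled forest has $O(b_p\log n)$ edges crossing each link $p$. Moreover, for every processed window $W$, every link $p$, and every $X\in\mathcal X_p$ with $X\subseteq E[W]$:*

1. *Let $\theta$ be the weights before reweighting, and let $\pi_k\in\{\eta,1\}$ be the probability of moving from class $k\ne f$. The fraction of all drafts that move from a probe $k$ is at most $\pi_k\theta_k+\gamma$. The drafts moving from the background satisfy*
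$$\frac1R\sum_r|B_r\cap X|\le\pi_0\theta_0x^0(X)+\gamma b_p .$$
2. *With the weights and vectors at the end of Algorithm 2,*
$$\frac1R\sum_{r=1}^R|F_r\cap X|\le\sum_k\theta_kx^k(X)+\gamma b_p .$$

*Proof.* The first assertion follows from (1) and (L1). For the others, let $\varphi_k$ be the fraction of drafts following class $k$ in an active window. Define the error of the window as
$$\Delta=\sum_k|\varphi_k-\theta_k|+\max_{p,X}\frac1{b_p}\Big(\frac1R\sum_{r\text{ follows }0}|B_r\cap X|-\theta_0x^0(X)\Big)^+ .$$
Let $\gamma_0=\gamma/(c\kappa D)$ for a large constant $c$. By (1), the initial error is at most $\gamma_0$, except with probability $n^{O(1)}e^{-\Omega(\gamma_0^2R)}$.

In Algorithm 1, the moves are independent given the past. By Hoeffding's inequality, each moving fraction is within $\gamma_0$ of its expectation, and the sum in (1) of the lemma is within $\gamma_0b_p$ of its expectation. Each bound fails with probability $e^{-\Omega(\gamma_0^2R/\log^2n)}$. In expectation, $\varphi$ and $\theta$ are transformed by the same stochastic matrix, which does not increase their $\ell_1$-distance. So the first claim holds with $\Delta+\gamma_0$ in place of $\gamma$, and the error grows by $O(\kappa\gamma_0)$.

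In Algorithm 2, the listed edges of a probe $k$ have $x^k$-value $1$. Each sampled forest, conditioned on all earlier ones, satisfies inequality (1) with a vector below $x^k$. These edge sets lie in disjoint parts of $E[W]$. Chernoff's bound therefore gives the second claim with $\Delta+\gamma_0$ in place of $\gamma$, except with probability $e^{-\Omega(\gamma_0^2R)}$ for each $X$. This also bounds the error of each fresh component by $\Delta+\gamma_0$. Inherited components have error at most $\Delta$.

Thus the error never exceeds $O(\kappa D\gamma_0)\le\gamma/2$. A union bound over polynomially many events completes the proof. ∎

From now on we assume that the conclusion of Lemma 9 holds. The algorithm stops with failure if a transcript would exceed $d-2$ queries. The two spare queries are those used in the proof of Lemma 6(2).

**Lemma 10.** *For a suitable $d=(\log n/\eta)^{O(1)}$, this limit is never exceeded.*

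*Proof.* Reweighting marks $O(R\tau)$ vertices. During a split, every edge that causes a mark in a component $C$ crosses $\partial C$. By Lemma 9, the split therefore marks $O(R\tau\log n)$ vertices of $C$. Hence every active window has $O(DR\tau\log n)$ marked vertices.

There are $O(\kappa\tau)$ junctions. Every inherited component has two boundary links or contains a marked vertex, so $|Q|=O(DR\tau\log n)$. A split marks $O(|Q|R\tau\log n)$ vertices in total, and the bridges need $O(R\tau\log n)$ queries. Thus processing a window adds $(\log n/\eta)^{O(1)}$ queries to any transcript. None of these bounds depends on $d$, and the recursion has depth at most $D$. ∎

We can now define $H$ and $y$. For every processed window $W$ and every edge committed while processing $W$, the multigraph $H$ has one copy of that edge. Its $y$-value is the fraction of drafts that commit the edge while processing $W$. These copies form the *batch* of $W$. By Lemma 8, $y\in P^\uparrow(H)$.

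## 5 Analyzing the load on a cut

This section proves the two key properties of $y$.

**Lemma 11.** *Every link $p$ satisfies $y(\delta(p))\le(1+O(\eta))b_p+O(\eta^{-2})$.*

**Lemma 12.** *For every link $p$, only $O(\eta^{-9}\log 2b_p)$ batches contain a copy that crosses $p$ and has $y$-value below $1$.*

Fix $p$. Among the processed windows having $p$ as an inner link, let $W_1$ be the last fresh one, and let $W_2,\dots,W_\ell$ be the subsequent ones. They form a lineage. Let $W_0=W_1^-$, if it exists, and put $E[W_{\ell+1}]=\emptyset$.

When $W_1$ was declared fresh, it had one boundary link and no marked vertex. So no edge committed up to then crosses $p$. All copies crossing $p$ therefore come from the split of $W_0$ or from the batches of $W_1,\dots,W_\ell$.

Let $\theta^i$ be the weights after reweighting $W_i$, and let $\theta^0$ put weight $1$ on the background of $W_1$. Absent classes have weight $0$. Write $a^i$, $\beta_i$, and $f_i$ for the quantities of Algorithm 1 in $W_i$, and $g_i$ for the number of classes dropped there. Observation 7 gives $\sum_ig_i\le\kappa$.

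### 5.1 The effect of one reweighting

Our potential is built from
$$\psi(\theta)=\sum_{k\ne0}\theta_k^2\in[0,1].$$
Fix $i$, and abbreviate $\theta=\theta^{i-1}$, $a=a^i$, and $f=f_i$. Let $\tilde\theta=(1-\eta)\theta+\eta e_f$ be the weights before dropping, where $e_f$ is the unit vector of class $f$.

The choice of $f$ gives $a_f+\eta\beta_i\theta_f\ge a_k+\eta\beta_i\theta_k$ for every probe $k$. If the background is present, the candidate gives $a_f+\eta\beta_i\theta_f\ge a_0$. Averaging with the weights $\theta$ yields
$$\theta\cdot a-a_f\le\eta\beta_i\big(\theta_f-\psi(\theta)\big).$$
A direct expansion shows that
$$\psi(\tilde\theta)-\psi(\theta)=2\eta\big(\theta_f-\psi(\theta)\big)+\eta^2\big(\psi(\theta)-2\theta_f+1\big),$$
and the last bracket is at least $(1-\theta_f)^2$. Dropping moves weight to the heavier class $f$, so $\psi(\theta^i)\ge\psi(\tilde\theta)$. Together these give
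$$\eta\big(\theta^{i-1}\cdot a^i-a^i_{f_i}\big)\le\frac{\eta\beta_i}2\big(\psi(\theta^i)-\psi(\theta^{i-1})\big)-\frac{\eta^3\beta_i}2\big(1-\theta^{i-1}_{f_i}\big)^2 . \tag{2}$$

Let $I$ be the set of indices $i\in\{1,\dots,\ell\}$ for which $p$ lies on the spine of $W_i$. By Observation 7(2), $I$ is a possibly empty final interval of $\{1,\dots,\ell\}$. On $I$, the numbers $\beta_i$ are nondecreasing and at most $b_p$. Since $\psi\in[0,1]$, summation by parts in (2) gives
$$\sum_{i\in I}\eta\big(\theta^{i-1}\cdot a^i-a^i_{f_i}\big)\le\frac{\eta b_p}2 . \tag{3}$$

### 5.2 Proof of Lemma 11

Define
$$X_i=(\delta(p)\cap E[W_i])\setminus E[W_{i+1}],\qquad N_i=\sum_k\theta^i_k\,x^k(X_i),\qquad o^i_k=x^k\big(\delta(p)\setminus E[W_i]\big).$$
In $N_i$, the vectors are taken at the end of the split of $W_i$. For a probe of $W_i$, the number $o^i_k$ is fixed by its lists for $\partial W_i$. The vector of the background never changes along the lineage. We take $o^{\ell+1}$ at the end of the split of $W_\ell$.

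Thus $N_i=\theta^i\cdot(o^{i+1}-o^i)$ for $1\le i\le\ell$. Put $N_0=\theta^0\cdot o^1$ and $N=\sum_{i=0}^\ell N_i$. Telescoping and (L1) give
$$N=\theta^\ell\cdot o^{\ell+1}+\sum_{i=1}^\ell(\theta^{i-1}-\theta^i)\cdot o^i\le b_p+\sum_{i=1}^\ell\Big(\eta\big(\theta^{i-1}\cdot o^i-o^i_{f_i}\big)+g_i\zeta b_p\Big). \tag{4}$$

To bound $\theta^{i-1}\cdot o^i$ for $i\ge2$, divide the edges of $\delta(p)\setminus E[W_i]$ into three types.

- Edges in $E[W_{i-1}]$ contribute $N_{i-1}$.
- Consider edges outside $E[W_{i-1}]$ with an endpoint in $V(W_i)$. By (J2) and (L2), the probes give them value $0$. By (J3), the background contributes less than $1$.
- All other edges cross the whole spine of $W_i$. They occur only if $i\in I$, and then contribute at most $\theta^{i-1}\cdot a^i$.

For $i\in I$, we also have $o^i_{f_i}\ge a^i_{f_i}$. For $i=1$, we have $\theta^0\cdot o^1=N_0$. The background is present in at most $\kappa$ windows, so (3) and (4) imply
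$$N\le b_p+\eta N+\eta\kappa+\eta b_p/2+\kappa\zeta b_p .$$
As $\kappa\zeta=\eta$, we conclude that
$$N\le(1+O(\eta))b_p+O(\eta^{-1}). \tag{5}$$

It remains to compare $y$ with $N$. By Lemma 9(2), the split of $W_i$ contributes at most $N_i+\gamma b_p$ to $y(\delta(p))$. This also holds for $i=0$, because the background of $W_1$ is the mixture of the classes of $W_0$.

We bound the contribution of the bridges in $W_i$ class by class, using Lemma 9(1).

- Suppose that a probe $k$ is not dropped, so $\eta\theta^{i-1}_k\le2\eta\theta^i_k$. Its bridge edges have $x^k$-value $1$ and have their endpoints in junctions. Those crossing $p$ therefore lie in $X_i$. They contribute at most $2\eta\theta^i_kx^k(X_i)+\gamma b_p$.
- Suppose that the background is not dropped. Its bridge edges inside $E[W_{i+1}]$ contribute less than $1$, by (J3). The other bridge edges of a draft $r$ that cross $p$ lie in $B_r\cap X_i$. They contribute at most $2\eta\theta^i_0x^0(X_i)+\gamma b_p$ in total.
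- A dropped class had weight at most $2\zeta$. By (L1), its bridges contribute at most $(2\zeta+\gamma)b_p$.

Summing over at most $D$ windows and $\kappa$ classes gives
$$y(\delta(p))\le(1+2\eta)N+\kappa+2\kappa\zeta b_p+O(\kappa D\gamma)\,b_p .$$
Since $\kappa D\gamma=\eta$, the lemma follows from (5). ∎

### 5.3 Proof of Lemma 12

Call a window *pure* if its only class, when it is activated, is a probe. All drafts then follow that probe, and reweighting changes nothing. If $W_i$ is pure and $i<\ell$, the copies in its batch that cross $p$ are listed edges of this probe. They have $y$-value $1$.

We first count the indices $i\in I$ for which $W_i$ is not pure. Consider
$$\Phi_i=\theta^{i-1}\cdot a^i+\frac{\eta\beta_i}2\,\psi(\theta^{i-1})\in[0,2\beta_i].$$
For $i,i+1\in I$, every edge counted in $a^i_k$ is also counted in $a^{i+1}_k$, and $\beta_{i+1}\ge\beta_i$. Dropping a class lowers $\theta\cdot a^i$ by at most $\zeta\beta_i$. Hence (2) gives
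$$\Phi_{i+1}\ge\Phi_i+\frac{\eta^3\beta_i}2\big(1-\theta^{i-1}_{f_i}\big)^2-g_i\zeta\beta_i .$$
If $W_i$ is not pure, some class other than $f_i$ has weight at least $\zeta$. The middle term is then at least $\eta^9\beta_i/2$.

Fix $j$, and consider the interval of indices in $I$ with $2^j\le\beta_i<2^{j+1}$. On this interval the potential is below $2^{j+2}$, and the drops cost at most $\eta2^{j+1}$ in total. So the interval contains $O(\eta^{-9})$ windows that are not pure. Since $1\le\beta_i\le b_p$, there are $O(\eta^{-9}\log 2b_p)$ such windows in all of $I$.

It remains to consider indices outside $I$. Suppose that $1\le i\le\ell-2$, that $W_i$ has no background, and that its batch contains a copy $e$ crossing $p$. We claim that $i+2\in I$.

If $e$ is a bridge edge, its endpoints lie in junctions of $W_i$. Then $i+1\in I$, and hence $i+2\in I$. Otherwise $e$ is listed by a probe and crosses $\partial W_{i+1}$, because $p$ is an inner link of an inherited component and so belongs to no star. By (J2), any endpoint of $e$ in $V(W_{i+1})$ lies in a junction of $W_{i+1}$. So $e$ crosses $p$ without an endpoint in $V(W_{i+2})$, which proves the claim.

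Thus, outside $I$, copies crossing $p$ come only from $W_0$, from the at most $\kappa$ windows with a background, from the last two windows, and from the two windows preceding $I$. ∎

## 6 Constructing the certificate

We use a covering lemma based on centroids and dyadic intervals, both standard tools in discrepancy theory.

**Lemma 13.** *Let $M\ge2$. Consider a tree, a set $\mathcal S$ of its links, and a collection of paths with weights in $[0,1]$. Suppose that each link of $\mathcal S$ carries weight at most $M$. Suppose also that a given set of at most $M$ nodes, the* centers, *meets all paths except for some of total weight at most $M$. Then we can efficiently find a family of sets of paths such that*

1. *every path lies in $O(\log M)$ sets, and*
2. *for each $p\in\mathcal S$, the paths using $p$ are covered by $O(\log^2M)$ sets whose weights sum to at most the weight carried by $p$ plus $O(\log M)$.*

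*Proof.* Put the weight of each exceptional path on one of its ends, and add the at most $M$ nodes selected by the threshold rule to the centers. Group the paths that avoid all centers by the component containing them after the centers are deleted. Each group has weight below $1$, and each link is used by at most one group. Include these groups in the family.

Next, choose a node whose removal leaves at most half of the centers in each component. Recurse on the components that contain a center. The recursion has depth $O(\log M)$ and eventually chooses every center. Assign each remaining path to the first chosen node it meets. The paths using a fixed link are then assigned to $O(\log M)$ nodes.

Fix a chosen node $c$ and root the tree at $c$. For each link $q\in\mathcal S$ with no link of $\mathcal S$ above it, list the paths assigned to $c$ that use $q$. Sort them by the depth-first order of their ends below $q$. Each path occurs in at most two lists, and each list has weight at most $M$. For a link $p$ equal to or below $q$, the listed paths using $p$ form an interval.

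Cut each list into at most $M+1$ consecutive groups of weight at most $2$. Include in the family the union of every dyadic range of groups. Each path lies in $O(\log M)$ of these unions. Each interval is covered by $O(\log M)$ of them, with excess weight at most $4$. Summing over the $O(\log M)$ relevant nodes $c$ proves (2). ∎

The error on a link must depend on its own bound, even when nearby links have much larger bounds. We therefore treat each scale separately. For $j\ge0$, let $M_j=c\,2^j\eta^{-2}$, where $c$ is a large constant.

**Lemma 14.** *Let $W$ be a processed window and $j\ge0$. We can efficiently find a family of subsets of its batch, with each copy in $O(\log M_j)$ sets, that has the following property. For every small inner link $p$ of $W$ with $b_p\le2^j$, the copies of the batch crossing $p$ are covered by $O(\log^2M_j)$ sets, with total excess $y$-weight $O(\log M_j)$.*

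*Proof.* Put $m=2^j$, and let $\mathcal S$ be the set of links in the statement. View $W$ as a tree of blocks. Its *axis* is the smallest subtree containing the blocks incident with $\partial W$, or any single block if $\partial W=\emptyset$. The axis is a path. We form the following windows $Y$.

- For each link $q\in\mathcal S$ off the axis with no link of $\mathcal S$ between it and the axis, take the part of $W$ beyond $q$. This window serves $q$ and the links of $\mathcal S$ inside it.
- If the axis contains links of $\mathcal S$, take the part of $W$ between the first and the last of them. This window serves the links of $\mathcal S$ on the axis. If there is only one such link, serve it instead by the single set of all copies in the batch that cross it.

Every link of $\mathcal S$ is served. Each copy meets at most three of the windows $Y$. All boundary links of each $Y$ have bounds at most $m$.

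We claim that $Y$ contains $O(\kappa m)$ junctions of $W$. Rule (J1) contributes at most three. For (J2), fix a probe. An edge that it lists for $\partial W$ and that has an endpoint in $V(Y)$ crosses $\partial Y$. By (L1) and (L2), there are at most $2m$ such edges. Its bridge likewise has at most $2m$ edges crossing $\partial Y$, and at most $4m$ edges inside $Y$ by Lemma 6(2). So (J2) contributes $O(\kappa m)$ junctions.

The weight placed in $Y$ by (J3) is $O(m+\eta^{-2})$. Here we use (L1) for the edges outside $E[W]$, Lemma 6(2) for bridge edges inside $Y$, and Lemma 11 for bridge edges crossing $\partial Y$. The threshold rule therefore selects $O(m+\eta^{-2})$ blocks of $Y$. Finally, since $Y$ has at most two boundary links, (J4) adds at most as many blocks of $Y$ as the other rules chose there, plus two. This proves the claim.

Extend $Y$ by its boundary links and their outer end blocks. Apply Lemma 13 to this tree, to the links served by $Y$, and to the copies of the batch that use a link of this tree, with their paths restricted to it. As centers, take the junctions in $Y$ and the outer end blocks.

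Every edge committed in Algorithm 2 meets a junction. Hence a copy avoiding all centers is a bridge edge inside $Y$. Each draft commits at most one bridge in $W$, so these copies have total weight at most $4m$. By Lemma 11, each served link carries weight $O(m+\eta^{-2})$. Thus Lemma 13 applies with $M=M_j$. ∎

We can now complete the proof of the main technical result.

*Proof of Theorem 5.* Solve the linear program of Section 3 and run the algorithm of Section 4. By Lemmas 9 and 10, this succeeds with probability at least $1-1/n$ and takes time $n^{(\log n/\eta)^{O(1)}}$. By Lemma 8, $y\in P^\uparrow(H)$.

For every processed window and every $j\le\lceil\log_2\tau\rceil$, include the sets of Lemma 14 in $\mathcal F$, with tolerance $c'(j+1)^2\log M_j$. For the large links, apply Lemma 13 once to the whole inclusion tree and all copies, with every node a center and $M=n^{O(1)}$. Include the resulting sets with tolerance $c'\log n$. Each copy belongs to one batch, so
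$$\sum_{F\ni e}\frac1{t_F}\le\frac{O(1)}{c'}\Big(1+\sum_{j\ge0}\frac1{(j+1)^2}\Big)\le\frac12$$
for a large enough constant $c'$. This is Definition 3(1).

For a large link $p$, Lemma 13(2) bounds the expression in Definition 3(2) by $y(\delta(p))+O(\log^3n)$. Since $b_p>\tau$, this is $y(\delta(p))+O(\eta b_p)$.

For a small link $p$, let $j=\lceil\log_2b_p\rceil$. In each batch counted by Lemma 12, cover the copies crossing $p$ as in Lemma 14. The excess weight and the tolerances together amount to $O(\log^5(b_p/\eta))$ for each such batch. All other copies crossing $p$ have $y$-value $1$, and we leave them uncovered. So the expression in Definition 3(2) is at most
$$y(\delta(p))+O\big(\eta^{-9}\log^6(b_p/\eta)\big)\le y(\delta(p))+O\big(\eta b_p+\eta^{-10}\big).$$
The last inequality follows by distinguishing $b_p\le\eta^{-11}$ from $b_p>\eta^{-11}$.

In both cases, Lemma 11 gives the bound $(1+O(\eta))b_p+O(\eta^{-10})$. Choosing $c_0$ large enough in $\eta=\varepsilon/c_0$ proves the theorem. ∎
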